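\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bbd}{\mathbb{B}^d}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\proofstep}[1]{\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\begin{document}

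\title{Cyclic oscillations and Young measures with prescribed Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koumatos, Rindler and Wiedemann characterized the Young measures generated by gradients that are bounded in $\Lrm^p$, $1<p<d$, and whose Jacobians lie between two given functions. This note gives a short proof of their theorem. It rests on one explicit perturbation, in which the $i$th component oscillates in the $(i+1)$st coordinate, cyclically. The same formula serves for every matrix and every dimension, and it reduces the $\Lrm^{p/d}$-error in the Jacobian by a fixed factor. A geometric series then removes the error altogether. No laminates of infinite order, case distinctions or measurable selections are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be bounded and open. In~\cite{KRW15}, Koumatos, Rindler and Wiedemann determined, for $1<p<d$, which Young measures arise from $\Lrm^p$-bounded gradients subject to
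\begin{equation}\label{eq:constraint}
  J_1(x)\leq\det\nabla u_j(x)\leq J_2(x)\qquad\text{for a.e.\ $x\in\Omega$ and all $j$.}
\end{equation}
Incompressibility ($J_1=J_2=1$) and limited compressibility ($J_1$ a positive constant, $J_2=+\infty$) are the standard examples from elasticity. Our purpose is to prove their theorem, in full, by a simpler argument. The statement is in Section~\ref{sc:statement}. We first describe its context and the idea of the proof.

\subsection{Kinderlehrer--Pedregal theory}
If $J_1=-\infty$ and $J_2=+\infty$, the result is the classical theorem of Kinderlehrer and Pedregal~\cite{KP91,KP94}, which we take as known, as does~\cite{KRW15}. It supplies generating sequences that satisfy~\eqref{eq:constraint} in the limit. The whole problem is to correct such a sequence, by terms that are small in $\Wrm^{1,p}_0$, so that each of its members satisfies~\eqref{eq:constraint} exactly. For the constraint $\det\nabla u_j>0$ this was done earlier in~\cite{KRW16}.

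\subsection{First-order PDEs}
The correction amounts to solving $\det\nabla v=J$ near a given map $u$, with the boundary values of $u$. The classical theory of this equation is due to Dacorogna and Moser~\cite{DM90}. For $p<d$, it was found in~\cite{KRW15} that a solution exists for every $J\in\Lrm^{p/d}$ and obeys
\begin{equation}\label{eq:intro_est}
  \int_\Omega\abs{\nabla v-\nabla u}^p\dd x\leq C\int_\Omega\abs{\det\nabla u-J}^{p/d}\dd x .
\end{equation}
For $p=d$, by contrast, a recent preprint of Suragan~\cite{Sur26} gives a continuous $J$ for which even local solvability fails.

\subsection{Laminates}
The proof of~\eqref{eq:intro_est} in~\cite{KRW15} starts from a diagonal matrix with singular values $\sigma_1\leq\dots\leq\sigma_d$ and perturbs the entries $(1,2)$ and $(2,1)$. Half of the resulting matrices have the desired determinant, and for the other half the error doubles. The size of this perturbation is proportional to $(\sigma_3\cdots\sigma_d)^{-1/2}$. One therefore has to distinguish cases, and to enlarge small singular values by up to $d-2$ preliminary splittings. The splitting is then repeated infinitely often, the moments of the resulting laminate are estimated, and the laminates are assembled measurably into a Young measure. A second infinite iteration, which calls on Kinderlehrer--Pedregal theory at each step, turns these measures into a map.

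A streamlined general theory of such \term{staircase laminates}, which go back to Faraco~\cite{Far03}, has since been developed by Kleiner, M\"uller, Sz\'ekelyhidi and Xie~\cite{KMSX24}. It includes laminates supported in $\{\det=1\}$ and gives endpoint weak-type bounds, which we do not pursue. It is formulated for a fixed target set and affine boundary values, and does not address Young measures under~\eqref{eq:constraint}. For related constructions of maps with vanishing minors, see~\cite{LM16,FMO18}.

\subsection{Convex integration}
We perturb $d$ entries instead of two, and arrange them in a cycle. For $d=3$, say,
\[
  \det\begin{pmatrix}\sigma_1&t_1&0\\0&\sigma_2&t_2\\t_3&0&\sigma_3\end{pmatrix}
  =\sigma_1\sigma_2\sigma_3+t_1t_2t_3 .
\]
The change in the determinant does not depend on the $\sigma_i$. An error of size $\lambda^d$ can thus always be attacked with $t_i=\pm\lambda$, and these entries are the derivatives of $d$ sawtooth functions. The error is cancelled on half of the domain and doubled on the other half, so the integral of its $(p/d)$th power is multiplied by $2^{p/d-1}<1$. We iterate this directly on the maps and obtain~\eqref{eq:intro_est} from a single geometric series. Young measures play no part in this argument.

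Several ingredients are borrowed. The reduction to diagonal matrices, the cancel-or-double mechanism with its factor $2^{p/d-1}$, and the deduction of the theorem from~\eqref{eq:intro_est} come from~\cite{KRW15,KRW16}. For $d=2$ our four matrices are exactly theirs. Iteratively decreasing a sublinear power of a minor is also in the spirit of~\cite{LM16}. Cutting off a sawtooth by taking a minimum is standard, see~\cite[Lemma~2.1]{KMSX24}, and so is the use of Vitali coverings. What appears to be new is the use of the full cycle, together with the resulting proof by one iteration. No result of~\cite{KRW15,KRW16} is used.

\subsection{Plan of the paper}
Section~\ref{sc:setup} fixes notation and recalls the Kinderlehrer--Pedregal theorem, and Section~\ref{sc:statement} states the result. In Section~\ref{sc:convex_int} we derive~\eqref{eq:intro_est} from a lemma about constant matrices, which is proved in Section~\ref{sc:geometry}. The main theorem and two further consequences follow in Section~\ref{sc:applications}.

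\section{Setup}\label{sc:setup}

Throughout, $d\geq2$, the set $\Omega\subset\R^d$ is bounded and open, and $\Bbd$ is the open unit ball. Matrices carry the Frobenius norm, so that $\abs{\det A}\leq\abs{A}^d$. A \term{gradient} is a field $\nabla u\in\Lrm^p(\Omega;\R^{d\times d})$ with $u\in\Wrm^{1,p}_{\mathrm{loc}}(\Omega;\R^d)$.

For $0<s<1$, we write $J\in\Lrm^s(\Omega)$ if $J$ is measurable and $\abs{J}^s$ is integrable. We often use the inequality $\abs{a+b}^s\leq\abs{a}^s+\abs{b}^s$. Together with the Lebesgue differentiation theorem for the functions $\abs{J-q}^s$, $q\in\mathbb{Q}$, it shows that almost every $x_0$ is a \term{Lebesgue point} of $J$, in the sense that $\fint_{B(x_0,\rho)}\abs{J-J(x_0)}^s\dd x\to0$ as $\rho\to0$.

A \term{$p$-Young measure} is a weakly* measurable family $\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $\R^{d\times d}$ whose $p$th moments are integrable over $\Omega$. A sequence $(V_j)$ \term{generates} $\nu$ if it is bounded in $\Lrm^p$ and
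\[
  \int_\Omega f(x,V_j(x))\dd x\to\int_\Omega\int f(x,A)\dd\nu_x(A)\dd x
\]
whenever $f$ is a Carath\'eodory function and $(f(\cdot,V_j))$ is equiintegrable. The sequence is \term{$p$-equiintegrable} if $(\abs{V_j}^p)$ is equiintegrable. Both properties persist if we add a sequence that tends to zero in $\Lrm^p$. A locally bounded Borel function $h$ is \term{quasiconvex} if $h(A)\leq\fint_{\Bbd}h(A+\nabla\psi)\dd x$ for all matrices $A$ and all smooth $\psi$ vanishing on $\partial\Bbd$.

Apart from these textbook facts, we rely only on the following theorem from~\cite{KP94}, in the form that incorporates the decomposition lemma of~\cite{FMP98}. See also~\cite[Chapter~8]{Ped97} or~\cite[Chapters~4 and~7]{Rin18}.

\begin{theorem}[Kinderlehrer--Pedregal]\label{thm:KP}
Let $1<p<\infty$. A $p$-Young measure $\nu$ is generated by gradients if and only if
\begin{itemize}
\item[(I)] $\int_\Omega\int\abs{A}^p\dd\nu_x(A)\dd x<\infty$;
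\item[(II)] there is a gradient $\nabla u$ with $\int A\dd\nu_x(A)=\nabla u(x)$ for a.e.\ $x$;
\item[(III)] each quasiconvex $h$ with $\abs{h(A)}\leq c(1+\abs{A}^p)$ satisfies $h(\nabla u(x))\leq\int h\dd\nu_x$ for a.e.\ $x$.
\end{itemize}
In that case $\nu$ has a $p$-equiintegrable generating sequence $(\nabla w_j)$ with $w_j-u\in\Wrm^{1,p}_0(\Omega;\R^d)$.
\end{theorem}

\begin{remark}
The theorem is usually stated for Lipschitz domains. For completeness, here is the routine passage to general $\Omega$. Cover almost all of $\Omega$ by disjoint open cubes $Q_m\Subset\Omega$. If gradients generate $\nu$, then (I) holds by definition and (III) holds on each cube. Condition (II) holds because the barycenter is the weak limit of the sequence and, by Poincar\'e's inequality on subdomains, the gradients form a closed subspace of $\Lrm^p$.

Conversely, assume (I)--(III). On each $Q_m$ take a $p$-equiintegrable generating sequence $(\nabla u+\nabla\phi_{m,j})_j$ with $\phi_{m,j}\in\Wrm^{1,p}_0(Q_m;\R^d)$. After deleting finitely many terms for each $m$,
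\[
  \int_{Q_m}\abs{\nabla u+\nabla\phi_{m,j}}^p\dd x\leq\int_{Q_m}\int\abs{A}^p\dd\nu_x(A)\dd x+2^{-m}\qquad\text{for all $j$.}
\]
The right-hand side is summable in $m$. Hence $w_j:=u+\sum_m\phi_{m,j}$ lies in $u+\Wrm^{1,p}_0(\Omega;\R^d)$. Moreover, for large $N$ the cubes with $m>N$ have small total measure and contribute little to $\int\abs{\nabla w_j}^p\dd x$, uniformly in $j$. So $(\nabla w_j)$ is $p$-equiintegrable and generates $\nu$.
\end{remark}

\section{Statement of the main result}\label{sc:statement}

\begin{theorem}[Koumatos--Rindler--Wiedemann]\label{thm:main}
Let $1<p<d$, and let $J_1\colon\Omega\to[-\infty,+\infty)$ and $J_2\colon\Omega\to(-\infty,+\infty]$ be measurable with $J_1\leq J_2$ a.e. Suppose that the positive part $J_1^+$ and the negative part $J_2^-$ belong to $\Lrm^{p/d}(\Omega)$. For a $p$-Young measure $\nu$, the following are equivalent:
\begin{itemize}
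\item[(i)] $\nu$ is generated by gradients $(\nabla u_j)$ that satisfy~\eqref{eq:constraint}.
\item[(ii)] $\nu$ satisfies \textup{(I)--(III)} and
\begin{itemize}
\item[(IV)] for a.e.\ $x\in\Omega$, every $A\in\supp\nu_x$ has $J_1(x)\leq\det A\leq J_2(x)$.
\end{itemize}
\end{itemize}
When these hold, one can arrange in addition that $(\nabla u_j)$ is $p$-equiintegrable and that $u_j-u\in\Wrm^{1,p}_0(\Omega;\R^d)$, with $u$ as in \textup{(II)}.
\end{theorem}

This is Theorem~3.1 of~\cite{KRW15}, except that the hypothesis $\abs{\partial\Omega}=0$ made there is not needed. If $u\in\Wrm^{1,p}(\Omega;\R^d)$, then the last assertion puts the $u_j$ in this space as well.

\section{A convex integration principle}\label{sc:convex_int}

From now on we fix
\[
  1\leq p<d,\qquad s:=\frac{p}{d}\in(0,1),\qquad\theta\in(2^{s-1},1).
\]

\begin{proposition}\label{prop:correction}
Let $\nabla u$ be a gradient and let $J\in\Lrm^s(\Omega)$. Then there is $v\in u+\Wrm^{1,p}_0(\Omega;\R^d)$ with $\det\nabla v=J$ a.e.\ and
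\[
  \norm{\nabla v-\nabla u}_p\leq\frac{d}{1-\theta^{1/p}}\biggl(\int_\Omega\abs{\det\nabla u-J}^s\dd x\biggr)^{1/p}.
\]
\end{proposition}

The building block is the following lemma, which we prove in the next section.

\begin{lemma}\label{lem:oscillation}
Let $A\in\R^{d\times d}$ and $r\in\R$, and suppose that $\lambda:=\abs{\det A-r}^{1/d}>0$. Then there is a Lipschitz map $\psi\colon\overline{\Bbd}\to\R^d$, vanishing on $\partial\Bbd$, such that
\[
  \abs{\nabla\psi}\leq\sqrt{d}\,\lambda\quad\text{a.e.}\qquad\text{and}\qquad
  \fint_{\Bbd}\abs{\det(A+\nabla\psi)-r}^s\dd x<\theta\lambda^p .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:correction}]
For a gradient $\nabla w$ and an open set $U\subset\Omega$, define the error
\[
  E(w;U):=\int_U\abs{\det\nabla w-J}^s\dd x\leq\int_U\abs{\nabla w}^p+\abs{J}^s\dd x<\infty .
\]
We say that $w$ can be \emph{improved} on $U$ if some $\phi\in\Wrm^{1,p}_0(U;\R^d)$ satisfies
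\begin{equation}\label{eq:improve}
  \int_U\abs{\nabla\phi}^p\dd x\leq d^pE(w;U)\qquad\text{and}\qquad E(w+\phi;U)\leq\theta E(w;U).
\end{equation}

\proofstep{Step~1: Improvement on small balls.}
Let $x_0$ be a Lebesgue point of both $\nabla w\in\Lrm^p$ and $J\in\Lrm^s$, and put $A:=\nabla w(x_0)$, $r:=J(x_0)$. Assume that $\det A\neq r$, and take $\lambda$ and $\psi$ from Lemma~\ref{lem:oscillation}. On $B_\rho:=B(x_0,\rho)\Subset\Omega$ set $\phi_\rho(x):=\rho\,\psi((x-x_0)/\rho)$.

The determinant is a polynomial of degree $d$. Hence there is $C=C(A,\lambda)$ such that, for all matrices $M$ with $\abs{M}\leq\sqrt{d}\,\lambda$,
\begin{align*}
  &\Bigl|\,\abs{\det(\nabla w(x)+M)-J(x)}^s-\abs{\det(A+M)-r}^s\Bigr|\\
  &\qquad\leq C\abs{\nabla w(x)-A}^s+C\abs{\nabla w(x)-A}^p+\abs{J(x)-r}^s .
\end{align*}
The mean of the right-hand side over $B_\rho$ tends to zero as $\rho\to0$ (for the first term, use H\"older's inequality). Choosing first $M=0$ and then $M=\nabla\phi_\rho(x)$, we find
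\[
  \frac{E(w;B_\rho)}{\abs{B_\rho}}\to\lambda^p,\qquad
  \frac{E(w+\phi_\rho;B_\rho)}{\abs{B_\rho}}\to\fint_{\Bbd}\abs{\det(A+\nabla\psi)-r}^s\dd x<\theta\lambda^p .
\]
Also $\fint_{B_\rho}\abs{\nabla\phi_\rho}^p\dd x\leq d^{p/2}\lambda^p<d^p\lambda^p$. Thus $\phi_\rho$ improves $w$ on $B_\rho$ for all small $\rho$.

\proofstep{Step~2: Improvement on $\Omega$.}
By Step~1 and Vitali's covering theorem, almost all of $\{\det\nabla w\neq J\}$ is covered by countably many disjoint balls in $\Omega$ on which $w$ can be improved. Extend the corresponding perturbations by zero and let $\phi$ be their sum. It converges in $\Wrm^{1,p}_0(\Omega;\R^d)$ by the first inequality in~\eqref{eq:improve}. Almost everywhere outside the balls we have $\nabla\phi=0$ and $\det\nabla w=J$. Summing~\eqref{eq:improve} over the balls therefore gives~\eqref{eq:improve} for $U=\Omega$.

\proofstep{Step~3: Iteration.}
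Let $v_0:=u$, and obtain $v_{l+1}$ by improving $v_l$ on $\Omega$. Then
\[
  E(v_l;\Omega)\leq\theta^lE(u;\Omega),\qquad
  \norm{\nabla v_{l+1}-\nabla v_l}_p\leq d\,\theta^{l/p}E(u;\Omega)^{1/p}.
\]
Summing the geometric series, we see that $v_l-u$ converges in $\Wrm^{1,p}_0(\Omega;\R^d)$ to a limit $v-u$ that obeys the stated bound. Along a subsequence $\nabla v_l\to\nabla v$ a.e., so $E(v;\Omega)=0$ by Fatou's lemma.
\end{proof}

\section{Cyclic oscillations and the Jacobian}\label{sc:geometry}

Indices are read modulo $d$. For every diagonal matrix $D$ and all $t_1,\dots,t_d\in\R$,
\begin{equation}\label{eq:cycle}
  \det\Bigl(D+\sum_{i=1}^dt_i\,\ee_i\otimes\ee_{i+1}\Bigr)=\det D+(-1)^{d-1}t_1\cdots t_d .
\end{equation}
Indeed, a permutation $\pi$ contributes to the Leibniz formula only if $\pi(i)\in\{i,i+1\}$ for all $i$. If $\pi(i)=i+1$ for one $i$, then injectivity forces $\pi(i+1)=i+2$, and so on. This leaves only the identity and the full cycle.

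\begin{proof}[Proof of Lemma~\ref{lem:oscillation}]
By the singular value decomposition, $A=PDQ^T$ with $P,Q\in\mathrm{SO}(d)$ and $D$ diagonal, possibly with a negative entry. If $\psi$ works for $D$, then $x\mapsto P\psi(Q^Tx)$ works for $A$. So we may assume that $A$ is diagonal.

For $k\geq2$ let $h_k(t):=\dist(t,k^{-1}\Z)$, and define the components of $\psi_k$ by
\[
  \psi_k^i(x):=\lambda\min\bigl\{h_k(x_{i+1}),\,1-\abs{x}\bigr\},\qquad i=1,\dots,d .
\]
Each component is $\lambda$-Lipschitz and vanishes on $\partial\Bbd$. In particular, $\abs{\nabla\psi_k}\leq\sqrt{d}\,\lambda$. On the ball $B(0,1-1/k)$ the minimum is given by its first entry, so~\eqref{eq:cycle} yields
\[
  \det(A+\nabla\psi_k(x))-r=(\det A-r)+(-1)^{d-1}\lambda^d\,h_k'(x_1)\cdots h_k'(x_d)
\]
almost everywhere there. The product $h_k'(x_1)\cdots h_k'(x_d)$ equals $\pm1$ and is odd in $x_1$, so it takes each sign on exactly half of that ball. Since $\abs{\det A-r}=\lambda^d$, the modulus of the left-hand side is $0$ on one half and $2\lambda^d$ on the other. On the remaining shell it is bounded independently of $k$. Consequently,
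\[
  \lim_{k\to\infty}\fint_{\Bbd}\abs{\det(A+\nabla\psi_k)-r}^s\dd x=\tfrac12(2\lambda^d)^s=2^{s-1}\lambda^p<\theta\lambda^p ,
\]
and we take $\psi:=\psi_k$ with $k$ large.
\end{proof}

\section{Applications}\label{sc:applications}

\subsection{Characterization of Young measures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The distance from $\det A$ to the admissible interval,
\[
  R(x,A):=\max\bigl\{J_1(x)-\det A,\ \det A-J_2(x),\ 0\bigr\},
\]
is a Carath\'eodory function, and
\begin{equation}\label{eq:growth}
  R(x,A)^s\leq J_1^+(x)^s+J_2^-(x)^s+\abs{A}^p .
\end{equation}
As $R(x,\cdot)$ is continuous, (IV) says precisely that $R(x,\cdot)=0$ holds $\nu_x$-a.e., for a.e.\ $x$.

(i) $\Rightarrow$ (ii): Theorem~\ref{thm:KP} gives (I)--(III). The bounded integrand $\min\{R,1\}$ vanishes along $(\nabla u_j)$. Hence $\int_\Omega\int\min\{R,1\}\dd\nu_x\dd x=0$, which is (IV).

(ii) $\Rightarrow$ (i): Take $(w_j)$ from Theorem~\ref{thm:KP}, and project its Jacobians onto the admissible interval:
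\[
  r_j:=\max\bigl\{J_1,\min\{\det\nabla w_j,J_2\}\bigr\}.
\]
Then $J_1\leq r_j\leq J_2$ and $\abs{\det\nabla w_j-r_j}=R(\cdot,\nabla w_j)$ a.e. By~\eqref{eq:growth}, $r_j\in\Lrm^s(\Omega)$ and the sequence $(R(\cdot,\nabla w_j)^s)$ is equiintegrable. So (IV) implies
\begin{equation}\label{eq:small}
  \int_\Omega\abs{\det\nabla w_j-r_j}^s\dd x\to\int_\Omega\int R(x,A)^s\dd\nu_x(A)\dd x=0 .
\end{equation}
Proposition~\ref{prop:correction} now provides maps $u_j\in w_j+\Wrm^{1,p}_0(\Omega;\R^d)=u+\Wrm^{1,p}_0(\Omega;\R^d)$ with $\det\nabla u_j=r_j$ a.e.\ and $\norm{\nabla u_j-\nabla w_j}_p\to0$. Thus $(\nabla u_j)$ satisfies~\eqref{eq:constraint}, is $p$-equiintegrable, and generates $\nu$. This proves (i) and the final assertion.
\end{proof}

\subsection{The Dirichlet problem}

We also recover Theorem~6.3 of~\cite{KRW15}.

\begin{corollary}
Let $\Omega$ be a bounded Lipschitz domain and $1<p<d$. For all $J\in\Lrm^{p/d}(\Omega)$ and $g\in\Wrm^{1-1/p,p}(\partial\Omega;\R^d)$, some $v\in\Wrm^{1,p}(\Omega;\R^d)$ has trace $g$ and satisfies $\det\nabla v=J$ a.e.
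\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:correction} to any $\Wrm^{1,p}$-extension of $g$.
\end{proof}

\subsection{Orientation-preserving Young measures}

The open constraint $\det\nabla u_j>0$ needs no separate construction. The following gives the difficult implication in the main theorem of~\cite{KRW16}.

\begin{corollary}
Let $1<p<d$, and let $\nu$ satisfy \textup{(I)--(IV)} with $J_1=0$ and $J_2=+\infty$. Then $\nu$ is generated by a $p$-equiintegrable sequence $(\nabla u_j)$ with $u_j-u\in\Wrm^{1,p}_0(\Omega;\R^d)$ and $\det\nabla u_j\geq1/j$ a.e.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, use $r_j:=\max\{\det\nabla w_j,1/j\}$ instead. This adds at most $j^{-s}\abs{\Omega}$ to the left-hand side of~\eqref{eq:small}, and the rest of the argument is unchanged.
\end{proof}

\end{document}
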